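# Disordered Stealthy Point Processes on $\mathbb R^2$ for $\chi\le 0.49$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A point set is stealthy if its Fourier transform vanishes in a punctured disc about the origin. The parameter $\chi$ is normalized so that constraints and coordinates are equal in number at $\chi=1/2$, and disordered stealthy states are predicted for all $\chi<1/2$. We do three things. First, we place parallel rows of points at the zeros of a real-rooted trigonometric polynomial and prove a uniqueness theorem for gradients sampled on these rows. Second, by bending the rows we obtain, for every $\chi<5\pi/32=0.4908\ldots$, a periodic stealthy set whose constraints are independent at every wave vector. No such set exists for $\chi>1/2$. Third, we deform this set into a mixing stationary stealthy point process with the same $\chi$. This proves the prediction on more than 98% of its range. The interval $5\pi/32\le\chi<1/2$ remains open.

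**2020 Mathematics Subject Classification:** 60G55; 52C23; 94A20

## 1. Introduction

In 1991 Fan, Percus, Stillinger and Stillinger [8] studied points on a circle whose low Fourier coefficients are constrained to vanish. In 2004 Uche, Stillinger and Torquato [14] computed such configurations in the plane and found them disordered until the constraints become about as numerous as the coordinates. In 2005 Sütő [12] proved that periodic configurations of this kind are ground states of band-limited pair potentials. In 2008 Batten, Stillinger and Torquato [2] proposed the disordered ones as stealth materials. In 2015 Torquato, Zhang and Stillinger [13] gave an ensemble theory in which the disordered regime is $\chi<1/2$ and $N$ points in the plane retain about $2N(1-2\chi)$ degrees of freedom. These predictions rest on computation and on counting equations.

In 2018 Ghosh and Lebowitz [9] proved that stealthy processes are maximally rigid and have bounded holes. The published examples that we know are all ordered in at least one direction. They include crystals, the stacked-slider phases of Zhang, Stillinger and Torquato [16], and the Fourier quasicrystals of Kurasov and Sarnak [11] and of Alon, Kummer, Kurasov and Vinzant [1].

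We take disorder to mean mixing under translations, which excludes Bragg peaks. Theorem 1 shows that the count of degrees of freedom is exact at suitable ground states for all $\chi<5\pi/32$. Theorem 2 gives mixing stealthy processes in the same range. We fall short of $1/2$ by less than $0.01$.

The main difficulty is to make the constraints independent when there are almost no coordinates to spare. The same difficulty arises in the Hardin–Sloane conjecture [10] that spherical $t$-designs need at most $(1/2+o(1))t^2$ points. There $ct^2$ points correspond to $\chi=1/(4c)$. In 2026 Xu and Xu [15], refining the method of Bondarenko, Radchenko and Viazovska [5], used rows of points and gradient sampling to reach the equivalent of $\chi\approx0.340$ on the sphere, and announced $\chi\approx0.406$. Our results concern only the plane.

Like [5, 15], we correct an approximate quadrature by means of a sampling inequality for gradients. We also use Clark's quadrature formula [6] and Beurling's method of weak limits [4]. The removal of aliased frequencies in Section 4 is related to the work of Behmard and Faridani [3] on unions of lattices.

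## 2. Preliminaries

### 2.1 Notation and Conventions

- $e(t):=e^{2\pi it}$, and $s(t):=\sqrt{1-t^2}$ for $|t|\le1$.
- $B:=$ the closed unit disc in $\mathbb R^2$, and $\mathbb D:=$ the open unit disc in $\mathbb C$.
- The spectrum of a function is the support of its Fourier transform, taken with kernel $e(-\xi\cdot z)$.
- $\mathcal S:=$ the Schwartz functions on $\mathbb R^2$ with spectrum in $B$.
- $\mathcal V:=$ the bounded gradient fields $V=(V_1,V_2)=\nabla p:\mathbb R^2\to\mathbb C^2$ with spectrum in $B$.
- $\Gamma^*:=$ the dual of a lattice $\Gamma$. A *Bloch wave* is a trigonometric polynomial, possibly vector valued, with spectrum in one coset of $\Gamma^*$. Its modulus is $\Gamma$-periodic.
- $O(\Lambda^{-\infty})$ means $O(\Lambda^{-A})$ for every $A$.

By Bernstein's inequality, a uniformly bounded sequence of functions with spectra in a fixed compact set has uniformly bounded derivatives. Hence it has a locally uniformly convergent subsequence.

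### 2.2 Stealthy Sets and Regular Sets

**Definition 1.** A uniformly discrete set $X\subset\mathbb R^2$ is *stealthy* with density $R$ if
$$\sum_{z\in X}p(z)=R\int_{\mathbb R^2}p,\qquad p\in\mathcal S. \tag{1}$$
Its stealthiness parameter is $\chi:=\pi/(4R)$. A stationary point process of intensity $R$ is stealthy if almost every realization satisfies (1).

This is the parameter of [13], with lengths scaled so that the excluded disc is $B$.

**Definition 2.** A periodic stealthy set $X$ is *regular* if no nonzero $V\in\mathcal V$ vanishes on $X$.

**Proposition 1.** *Let $X$ be regular, let $\Gamma$ be any lattice of periods of $X$, and let $N:=|X/\Gamma|$. Then $\chi\le1/2$. Near $X$, the stealthy configurations of $N$ points in $\mathbb R^2/\Gamma$ form a manifold of dimension $2N-|\Gamma^*\cap B|+1$.*

Proof. For each $\kappa$, evaluation at $N$ representatives of $X/\Gamma$ is injective on the Bloch waves in $\mathcal V$ with spectrum in $\kappa+\Gamma^*$. Hence $|(\kappa+\Gamma^*)\cap B|\le2N$, and averaging over $\kappa$ gives $\pi\le2R$.

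By Poisson summation, a $\Gamma$-periodic set is stealthy exactly when $\sum_{z\in X/\Gamma}p(z)=0$ for all real $\Gamma$-periodic $p$ with mean zero and spectrum in $B$. These are $|\Gamma^*\cap B|-1$ real equations. A linear relation among their differentials is a nonzero $p$ with $\nabla p=0$ on $X$, so there is none. ∎

### 2.3 Three Standard Lemmas

**Lemma 1.** *Let $f:\mathbb R\to\mathbb C$ have polynomial growth and spectrum in $[-\sigma,\sigma]$. If $f=f'=0$ on a periodic set of density $\Delta>\sigma$, then $f=0$.*

Proof. The Paley–Wiener–Schwartz theorem gives $|f(z)|\le C(1+|z|)^Ae^{2\pi\sigma|\Im z|}$. If $f\ne0$, Jensen's formula on the disc of radius $r$ gives $4\Delta r\le4\sigma r+O(\log r)$. ∎

**Lemma 2.** *Let $\mathcal W$ be a nonzero complex linear space of bounded vector valued functions with spectra in a fixed compact set. Assume that $\mathcal W$ is invariant under a lattice $\Gamma$ and closed under bounded locally uniform convergence. Then $\mathcal W$ contains a nonzero Bloch wave.*

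Proof. Let $\kappa$ lie in the spectrum of $f\in\mathcal W$. Take smooth $\Gamma^*$-periodic Fourier multipliers that equal $1$ near $\kappa$ and whose supports shrink to $\kappa+\Gamma^*$. Each acts as an absolutely convergent combination of translations by $\Gamma$, so they turn $f$ into nonzero functions $f_l\in\mathcal W$.

Normalize $\|f_l\|_\infty=1$, and translate by $\Gamma$ so that $|f_l|\ge1/2$ somewhere in a fixed cell. A subsequential limit is nonzero and bounded, and its spectrum is a finite subset of $\kappa+\Gamma^*$. It is therefore a Bloch wave. ∎

**Lemma 3** (Graves [7]). *Let $F$ be a $C^2$ map between finite dimensional normed spaces with $\|F''\|\le K$. Assume that every $v$ has a preimage under $F'(0)$ of norm at most $M\|v\|$, and that $4M^2K\|F(0)\|\le1$. Then $F(u)=0$ for some $u$ with $\|u\|\le2M\|F(0)\|$.*

Proof. On that ball $\|F'(u)-F'(0)\|\le1/(2M)$. Start at $u_0=0$ and obtain $u_{l+1}$ by subtracting from $u_l$ such a preimage of $F(u_l)$. Then $\|F(u_{l+1})\|\le\|F(u_l)\|/2$, and the iterates stay in the ball and converge. ∎

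## 3. Examples

Both examples are stealthy, and neither is regular when $\chi$ is near $1/2$. The second is the starting point of our construction.

### 3.1 Lattices

**Example 1.** A lattice $\Gamma$ is stealthy if $\Gamma^*\cap B=\{0\}$. If its density is at most $2\sqrt3$, then $\Gamma^*$ contains a vector $\gamma$ with $0<|\gamma|\le2$. The gradient of $\cos(\pi\gamma\cdot z)$ then lies in $\mathcal V$ and vanishes on $\Gamma$. So no lattice with $\chi\ge\pi/(8\sqrt3)\approx0.227$ is regular.

### 3.2 Straight Rows

**Example 2.** Fix $R>0$ and integers $P\ge1$, $m\ge0$, and let $n:=P+1+m$. For $q=(\alpha_1,\ldots,\alpha_m,\theta)\in\mathcal Q:=\mathbb D^m\times\mathbb R$ define
$$\Theta(z):=e(\theta)\,z^{P+1}\prod_{l=1}^m\frac{z-\alpha_l}{1-\bar\alpha_lz},\qquad
\varphi(x):=\theta+\frac{nx}{P}+\frac1\pi\sum_{l=1}^m\arg\big(1-\alpha_le(-x/P)\big).$$
Then $\Theta(e(x/P))=e(\varphi(x))$ and
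$$\varphi'(x)=\frac1P\Big(P+1+\sum_{l=1}^m\frac{1-|\alpha_l|^2}{|e(x/P)-\alpha_l|^2}\Big). \tag{2}$$
Define *nodes* $x_j=x_j(q)$ and *weights* $\rho_j=\rho_j(q)$ by
$$\varphi(x_j)=j,\qquad \rho_j:=R/\varphi'(x_j),\qquad j\in\mathbb Z.$$
They are real analytic in $q$ and satisfy $x_{j+n}=x_j+P$ and $\rho_{j+n}=\rho_j$. Clearing denominators in $\Theta=1$ shows that the nodes are the zeros of a real-rooted trigonometric polynomial. For arbitrary real phases $\tau=(\tau_j)$ define
$$Z(q,\tau):=\{(x_j,\ \tau_j+k/\rho_j):j,k\in\mathbb Z\}.$$

The following is a case of Clark's formula [6].

**Lemma 4.** *For integers $|k|\le P$, the sum $\sum_{j=0}^{n-1}\rho_j\,e(kx_j/P)$ equals $RP$ if $k=0$, and $0$ otherwise.*

Proof. Poisson summation gives the identity of distributions
$$\sum_j\rho_j\delta_{x_j}=R\sum_{\nu\in\mathbb Z}\Theta(e(x/P))^\nu.$$
For $\nu\ge1$ the Taylor series of $\Theta^\nu$ contains only powers $z^k$ with $k>P$. The terms with $\nu\le-1$ are the complex conjugates of these. ∎

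If all $\rho_j>1$, Poisson summation along each row and Lemma 4 show that $Z(q,\tau)$ is stealthy. It is not regular when $n\le2P$, because the field $\big(\prod_{j=0}^{n-1}\sin(\pi(x-x_j)/P),\,0\big)$ vanishes on it.

## 4. Aliasing and Uniqueness

We first choose the weights so that every field vanishing on $Z(q,\tau)$ depends only on $x$. We then show that the critical values of the corresponding potentials cannot stay fixed when $q$ varies.

### 4.1 Admissible Weights

**Definition 3.** A finite positive measure $D$ with compact support in $(1,\infty)$ is *admissible* if, for all $0\le a\le b\le1$,
$$D\big(\mathbb R\setminus[2a,a+b]\big)>s(a)\quad\text{or}\quad D\big(\mathbb R\setminus[a+b,2b]\big)>s(b). \tag{3}$$
We call $q\in\mathcal Q$ admissible if $D_q:=P^{-1}\sum_{j=0}^{n-1}\delta_{\rho_j}$ is admissible.

Admissibility is an open condition. Suppose that $D_l\to D$ weakly, with supports in a fixed compact subset of $(1,\infty)$. If (3) fails for $D_l$ at $(a_l,b_l)\to(a,b)$, then it fails for $D$ at $(a,b)$, by lower semicontinuity of the measure of open sets.

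**Proposition 2.** *If $q$ is admissible and $V\in\mathcal V$ vanishes on $Z(q,\tau)$, then $V(x,y)=(g(x),0)$ for some function $g$.*

Proof. We may assume that $V$ is real. Since $\partial_yV_1=\partial_xV_2$, it suffices to prove $V_2=0$. Let $\Sigma$ be the projection of the spectrum of $V_2$ to the second axis. It is compact and symmetric, and the projection of the spectrum of $V$ lies in $\Sigma\cup\{0\}$.

Assume that $\Sigma\neq\emptyset$, and let $a$ and $b$ be the least and greatest elements of $\Sigma\cap[0,1]$. By (3) there is $\eta\in\{a,b\}$ such that the nodes with indices in
$$J:=\{j:\rho_j\notin\eta+[a,b]\}$$
have density greater than $s(\eta)$.

For $j\in J$ and integers $k\ne0$ we have $\eta+k\rho_j\notin\Sigma\cup\{0\}$. Indeed, $|\eta+k\rho_j|>1$ unless $k=-1$, and $\rho_j-\eta$ is positive and lies outside $[a,b]$. Choose a closed interval $I$ about $\eta$ so short that:

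- $I+k\rho_j$ misses $\Sigma\cup\{0\}$ for all $j\in J$ and $k\ne0$;
- the above density exceeds $\sigma:=\max_{I\cap[-1,1]}s$.

Take a Schwartz function $w$ with spectrum in $I$ and $\widehat w(\eta)\ne0$, and define
$$W(x,y):=\int V(x,t)\,w(y-t)\,dt.$$
For $x=x_j$ with $j\in J$, the spectrum of the integrand contains no nonzero multiple of $\rho_j$. By Poisson summation the integral equals $\rho_j^{-1}$ times the sum of the integrand over $t\in\tau_j+\mathbb Z/\rho_j$, which is zero.

Thus $W$ vanishes on these lines, and so does $\partial_xW_2=\partial_yW_1$. For each $y$ the function $W_2(\cdot,y)$ has spectrum in $[-\sigma,\sigma]$. Lemma 1 gives $W_2=0$, contradicting $\eta\in\Sigma$. ∎

### 4.2 Existence of Admissible Weights

**Lemma 5.** *For every $R>8/5$ there is an admissible measure $D$ supported in $(1,R]$, with total mass greater than $1$ and $\int\rho\,dD(\rho)=R$.*

Proof. Let $d:=1.035$, and let $D_0$ have distribution function
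$$F(u):=\begin{cases}0,&u<1,\\ d-s(u-1),&1\le u<8/5,\\ d,&u\ge8/5.\end{cases}$$
Choose $0<\epsilon\le10^{-4}$ with $8/5+2\epsilon\le R$. Let $D_1$ be the convolution of $D_0$ with the uniform probability measure on $[\epsilon,2\epsilon]$. Its distribution function $G$ is continuous, and $F(u-2\epsilon)\le G(u)\le F(u-\epsilon)$.

Assume that (3) fails for $D_1$ at $(a,b)$. Then
$$G(a+b)-G(2a)\ge d-s(a),\qquad G(2b)-G(a+b)\ge d-s(b). \tag{4}$$
The first inequality gives $F(a+b-\epsilon)\ge d-s(a)>0$. If $a+b-\epsilon<8/5$, this means $s(a+b-1-\epsilon)\le s(a)$, which is false because $0\le a+b-1-\epsilon<a$. Hence $a+b>8/5$ and $a>3/5$.

Let $c:=\min\{a,4/5\}$. Then $s(a)\le s(c)$ and $s(b)\le s(8/5-c)$. Since $|s'|\le1$ on $[0,3/5]$,
$$G(2a)\ge F(2c-2\epsilon)\ge d-s(2c-1)-2\epsilon.$$
Adding the inequalities (4) and using $G(2b)\le d$ gives
$$2.0698\le 2d-2\epsilon\le s(2c-1)+s(c)+s(8/5-c).$$
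Apply $s(t)\le\sqrt{1+\lambda^2}-\lambda t$ to the three terms with $\lambda=1/2,\,1,\,2$. The multiples of $c$ cancel, so the right side is at most
$$\tfrac32\sqrt5+\sqrt2-2.7<2.0684.$$
This contradiction proves that $D_1$ is admissible. Finally,
$$\int\rho\,dD_1\le d+\int_0^{3/5}s+2\epsilon d=d+\tfrac12\big(\tfrac{12}{25}+\arcsin\tfrac35\big)+2\epsilon d<1.597<R.$$
Adding a suitable point mass at $3/2$ makes the first moment equal to $R$ and preserves (3). ∎

**Proposition 3.** *For every $R>8/5$ there exist $P,m\ge1$ and an admissible $q\in\mathcal Q$.*

Proof. Take $D$ from Lemma 5, supported in $[1+\epsilon,R]$. Choose a measurable $h:\mathbb R/\mathbb Z\to[1,R/(1+\epsilon)]$ such that $R/h$ has law $R^{-1}\rho\,dD(\rho)$ under Lebesgue measure. Then $D$ is the image of $h\,dt$ under $R/h$, and $\int h>1$.

Let $h_r$ be the Poisson integral of $h$ at radius $r<1$. It has the same bounds and tends to $h$ almost everywhere as $r\to1$. Fix $r$ so that the image $D^r$ of $h_r\,dt$ under $R/h_r$ is admissible.

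For large $P$ let $m:=\lfloor P\int(h-1)\rfloor$. Choose $\alpha_l:=r\,e(t_l)$ so that $P^{-1}\sum_l\delta_{t_l}\to(h-1)\,dt$ weakly as $P\to\infty$. By (2), $\varphi'(Pt)\to h_r(t)$ uniformly. The number of nodes in an interval differs from the increment of $\varphi$ by at most $1$. Therefore $D_q\to D^r$ weakly, with supports eventually in a fixed compact subset of $(1,\infty)$. Openness concludes the proof. ∎

### 4.3 Variation of Weights and Critical Values

Fix $P,m\ge1$. We will use the following degeneration. Delete $\alpha_1$ from a parameter $q$, and let $\tilde\varphi,\tilde x_j,\tilde\rho_j$ be the resulting phase, nodes and weights. There are $n-1>P$ of these nodes in each period.

Let $1\le i\le n-1$ and $t\in(\tilde x_{i-1},\tilde x_i)$. Put $\alpha_1=r\,e(t/P)$, add $1/2-t/P$ to $\theta$, and let $r\to1$. Then $\varphi(x)\to\tilde\varphi(x)+\lceil(x-t)/P\rceil$, together with its derivative, locally uniformly off $t+P\mathbb Z$. Hence
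$$\begin{aligned}(x_0,\ldots,x_{n-1})&\to(\tilde x_0,\ldots,\tilde x_{i-1},\,t,\,\tilde x_i,\ldots,\tilde x_{n-2}),\\
(\rho_0,\ldots,\rho_{n-1})&\to(\tilde\rho_0,\ldots,\tilde\rho_{i-1},\,0,\,\tilde\rho_i,\ldots,\tilde\rho_{n-2}).\end{aligned} \tag{5}$$
The new weight tends to $0$ because both sets of weights sum to $RP$.

**Lemma 6.** *For every nonempty open $U\subset\mathcal Q$, the vectors $(\rho_j(q))_{j=0}^{n-1}$ with $q\in U$ affinely span the hyperplane $\sum\rho_j=RP$.*

Proof. If $\sum c_j\rho_j$ is constant on $U$, it is constant on $\mathcal Q$ by analyticity. Comparing (5) for $i=1$ and $i=2$ gives $c_1=c_2$. Adding an integer to $\theta$ permutes the weights cyclically, so all $c_j$ are equal. ∎

For a bounded function $g$ with spectrum in $[-1,1]$ define
$$I_j(q,g):=\int_{x_j(q)}^{x_{j+1}(q)}g,\qquad j\in\mathbb Z.$$
Lemma 1, applied to a primitive of $g$, gives
$$g(x_j)=I_j(q,g)=0\ \text{ for all } j\quad\Longrightarrow\quad g=0. \tag{6}$$
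The same holds for any periodic set of nodes of density greater than $1$.

**Lemma 7.** *Every nonempty open $U\subset\mathcal Q$ contains points $q_1,\ldots,q_r$ with the following property. Let $g_1,\ldots,g_r$ be bounded with spectra in $[-1,1]$. Assume that $g_l(x_j(q_l))=0$ for all $j,l$, and that $I_j(q_l,g_l)$ is independent of $l$ for every $j$. Then all $g_l=0$.*

Proof. Let $q_1,q_2,\ldots$ be dense in $U$, and assume that the property fails for every $r$. For $\kappa\in[0,1/P]$ define
$$E_\kappa:=\operatorname{span}\{e(\xi x):\xi\in\kappa+\mathbb Z/P,\ |\xi|\le1\},\qquad
T_qg:=\big((I_j(q,g))_{j=0}^{n-1},\ (g(x_j))_{j=0}^{n-1}\big).$$
By (6), $T_q$ is injective on $E_\kappa$. Lemma 2, applied to the space of solutions $(g_1,\ldots,g_r)$, gives $\kappa_r$ and a unit vector $v_r\in\mathbb C^n$ such that $(v_r,0)\in T_{q_l}E_{\kappa_r}$ for all $l\le r$.

Pass to a subsequence with $\kappa_r\to\kappa$ and $v_r\to v$. For fixed $l$ the coefficients of the preimages stay bounded, since otherwise a normalized limit would be a nonzero element of $E_\kappa$ annihilated by $T_{q_l}$. Hence $(v,0)\in T_{q_l}E_\kappa$ for all $l$.

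Since $T_q$ has constant rank, the condition $(v,0)\in T_qE_\kappa$ is the vanishing of minors that are real analytic in $q$. It therefore holds on all of $\mathcal Q$. It also holds for the limiting nodes (5) with $i=1$, because the limiting map is still injective.

Thus for each $t\in(\tilde x_0,\tilde x_1)$ there is $g^t\in E_\kappa$ that vanishes at $t$ and at every $\tilde x_j$, and whose integrals between consecutive limiting nodes are given by $v$. Its integrals over the intervals $[\tilde x_j,\tilde x_{j+1}]$ do not depend on $t$. By (6) for the nodes $\tilde x_j$, the function $g^t$ does not depend on $t$. It then vanishes on an interval, so it is zero and $v=0$. This is a contradiction. ∎

## 5. Regular Periodic Sets

This section proves the following result.

**Theorem 1.** *For every $0<\chi<5\pi/32$ there is a regular periodic stealthy set in $\mathbb R^2$ with parameter $\chi$.*

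### 5.1 Bent Rows

The condition on $\chi$ means $R>8/5$. If $X$ is regular with density $R$ and $0<\lambda\le1$, then $\lambda X$ is regular with density $R/\lambda^2$. We may therefore assume that $R$ is rational.

By Proposition 3 and openness, there are an open ball $U\subset\mathcal Q$ of admissible parameters and $\beta>0$ such that all $\rho_j\ge1+2\beta$ on $U$. Choose a smooth loop $q:\mathbb R/\mathbb Z\to U$ through the points $q_1,\ldots,q_r$ of Lemma 7, and write
$$X_j(Y):=x_j(q(Y)),\qquad r_j(Y):=\rho_j(q(Y)).$$

We can arrange that every mean $\int_0^1r_j$ is rational. To do so, let the loop rest for a while at each of finitely many points whose weight vectors span the hyperplane in Lemma 6. Varying the resting times, with their sum fixed, moves the vector of means over an open subset of that hyperplane.

The loop is now fixed. Let $\Lambda\to\infty$ through multiples of a common denominator of the means. Define
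$$z_j(y):=(X_j(y/\Lambda),\,y),\qquad \int_0^{y_{j,k}}r_j(t/\Lambda)\,dt=k,\qquad Z_\Lambda:=\{z_j(y_{j,k}):j,k\in\mathbb Z\}.$$
The set $Z_\Lambda$ is periodic under $\Gamma:=P\mathbb Z\times\Lambda\mathbb Z$ and has $N=RP\Lambda$ points per cell. For large $\Lambda$ it is uniformly discrete with a constant independent of $\Lambda$.

**Lemma 8.** *Fix $j$ and $\psi\in C_c^\infty(\mathbb R)$. Uniformly for $|\xi_1|\le1$ and $|\xi_2|\le1+\beta$,*
$$\sum_k\psi(y_{j,k}/\Lambda)\,e(\xi\cdot z_j(y_{j,k}))=\int\psi(y/\Lambda)\,e(\xi\cdot z_j(y))\,r_j(y/\Lambda)\,dy+O(\Lambda^{-\infty}).$$

Proof. By Poisson summation in $k$, the difference is
$$\sum_{\nu\ne0}\Lambda\int\psi(Y)\,r_j(Y)\,e(\xi_1X_j(Y))\,e\Big(\Lambda\xi_2Y+\Lambda\nu\int_0^Yr_j\Big)\,dY.$$
Since $|\xi_2+\nu r_j|\ge\beta|\nu|$, repeated integration by parts bounds the $\nu$-th integral by $C_A(\Lambda|\nu|)^{-A}$. ∎

Choose $\psi$ with $\sum_{l\in\mathbb Z}\psi(Y+l)=1$, sum over $0\le j<n$, and apply Lemma 4 at each height $y$. This gives
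$$\sum_{z\in Z_\Lambda/\Gamma}e(\xi\cdot z)=O(\Lambda^{-\infty}),\qquad \xi\in\Gamma^*\cap B,\quad\xi\ne0. \tag{7}$$

**Proposition 4.** *There is $c>0$ such that, for all large $\Lambda$, every Bloch wave $V\in\mathcal V$ for $\Gamma$ satisfies*
$$\max_{Z_\Lambda}|V|\ge c\,\Lambda^{-1}\|V\|_\infty.$$

### 5.2 Proof of Proposition 4

Assume the contrary. Along a sequence $\Lambda\to\infty$ there are Bloch waves $V=\nabla p$ with
$$\|V\|_\infty=1,\qquad\max_{Z_\Lambda}|V|=o(1/\Lambda). \tag{8}$$

*Local limits.* Take any heights $y_\Lambda\in[0,\Lambda]$. Along a subsequence, $y_\Lambda/\Lambda\to Y$, the fields $V(x,y+y_\Lambda)$ converge locally uniformly, and the sets $Z_\Lambda-(0,y_\Lambda)$ converge locally to some $Z(q(Y),\tau)$. The limit field vanishes on the limit set. By Proposition 2 it equals $(g(x),0)$, and $g$ vanishes at all the nodes $x_j(q(Y))$.

Since $|V_2|$ is $\Gamma$-periodic, it attains its maximum in $[0,P]\times[0,\Lambda]$. Taking local limits there shows that $\|V_2\|_\infty\to0$. Hence for each $j$ the derivative along the bent row,
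$$T_j(y):=\frac{d}{dy}\,p(z_j(y))=V_2(z_j(y))+\Lambda^{-1}X_j'(y/\Lambda)\,V_1(z_j(y)),$$
tends to $0$ uniformly.

*Constancy along rows.* We claim that for fixed $j$ and $0\le y'\le y''\le\Lambda$,
$$p(z_j(y''))-p(z_j(y'))\to0. \tag{9}$$
Fix a Schwartz function $w$ with integral $1$ and spectrum in $[-\beta,\beta]$, and let $H:=1_{[y',y'']}*w$. Then $\|H-1_{[y',y'']}\|_1=O(1)$ and $\|\widehat H\|_1=O(\Lambda)$. Fix $\psi_0\in C_c^\infty(\mathbb R)$ equal to $1$ on $[-1,2]$. Since $T_j\to0$ uniformly, the left side of (9) equals
$$\int\psi_0(y/\Lambda)\,H(y)\,T_j(y)\,dy+o(1).$$

The field $V$ is a sum of $O(\Lambda)$ exponentials with coefficients of length at most $1$. Expand $V$ and $H$ in exponentials, and apply Lemma 8 with $\psi=\psi_0/r_j$ and with $\psi=\psi_0X_j'/r_j$. The integral becomes
$$\sum_k\frac{\psi_0(y_{j,k}/\Lambda)}{r_j(y_{j,k}/\Lambda)}\,H(y_{j,k})\,T_j(y_{j,k})+O(\Lambda^{-\infty}).$$
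This sum has $O(\Lambda)$ terms, each $o(1/\Lambda)$ by (8). This proves (9).

*Conclusion.* Choose $Y_l\in[0,1]$ with $q(Y_l)=q_l$. Along one subsequence, take local limits $g_1,\ldots,g_r$ at the heights $\Lambda Y_l$. Also take a local limit $g_0$, with parameter $q_0$, at the height of a point of $[0,P]\times[0,\Lambda]$ where $|V|=1$. Then $g_0\ne0$.

The number $I_j(q_l,g_l)$ is the limit of $p(z_{j+1}(y))-p(z_j(y))$ at the corresponding height. By (9) it is the same for $l=0,1,\ldots,r$. Lemma 7 gives $g_1=0$, so all these integrals vanish. Now (6) gives $g_0=0$, a contradiction. ∎

### 5.3 Proof of Theorem 1

Let $\mathcal T$ be the space of real $\Gamma$-periodic functions with mean zero and spectrum in $B$, normed by $\|\nabla p\|_\infty$. Give $(\mathbb R^2)^N$ the norm $\max_z|u_z|$, and define $F:(\mathbb R^2)^N\to\mathcal T^*$ by
$$F(u)(p):=\sum_{z\in Z_\Lambda/\Gamma}p(z+u_z).$$
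We check the hypotheses of Lemma 3.

- A function of norm $1$ in $\mathcal T$ has $O(\Lambda)$ Fourier coefficients, each $O(\Lambda)$. So (7) gives $\|F(0)\|=O(\Lambda^{-\infty})$.
- The adjoint of $F'(0)$ is $p\mapsto(\nabla p(z))_z$. By Proposition 4 and duality we may take $M=\Lambda/c$.
- Bernstein's inequality gives $K=O(\Lambda)$.

For large $\Lambda$ we obtain a zero $u$ of $F$ with $\|u\|=O(\Lambda^{-\infty})$. The displaced points are distinct and form a periodic stealthy set $X$ of density $R$. By Proposition 4 and Bernstein's inequality, every nonzero Bloch wave $V\in\mathcal V$ satisfies
$$\max_X|V|\ge(c/\Lambda-C\|u\|)\,\|V\|_\infty>0.$$
Lemma 2 now shows that $X$ is regular. ∎

## 6. Mixing Stealthy Processes

This section proves the following result.

**Theorem 2.** *For every $0<\chi<5\pi/32$ there is a stationary stealthy point process on $\mathbb R^2$ with parameter $\chi$ that is mixing under translations. Its realizations are uniformly discrete and relatively dense, with nonrandom constants.*

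Mixing makes the covariance of a linear statistic and its translates tend to zero, so the structure factor has no atoms. Throughout this section $X_0$ is a regular $\Gamma$-periodic set of density $R$ given by Theorem 1.

### 6.1 Stability under Area Preserving Maps

**Lemma 9.** *There are real $2\times2$ matrices $a(z,x)$, for $z\in\mathbb R^2$ and $x\in X_0$, that are continuous in $z$, invariant under simultaneous translation by $\Gamma$, and rapidly decreasing in $|z-x|$, such that*
$$\nabla p(z)=\sum_{x\in X_0}a(z,x)\,\nabla p(x),\qquad p\in\mathcal S.$$

Proof. Let $\mathcal X$ be a set of representatives of $X_0/\Gamma$. Fix $\kappa_0$ and let $J:=\{\gamma\in\Gamma^*:\kappa_0+\gamma\in B\}$. For $\kappa$ near $\kappa_0$, no $\gamma\notin J$ has $\kappa+\gamma\in B$. For $\gamma\in J$ put $W_\gamma:=\mathbb C(\kappa+\gamma)$ if $\kappa_0+\gamma\ne0$, and $W_\gamma:=\mathbb C^2$ otherwise. By regularity the map
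$$\bigoplus_{\gamma\in J}W_\gamma\to(\mathbb C^2)^{\mathcal X},\qquad (v_\gamma)\mapsto\Big(\sum_\gamma v_\gamma\,e((\kappa+\gamma)\cdot x)\Big)_{x\in\mathcal X},$$
is injective at $\kappa_0$. It therefore has a left inverse depending smoothly on $\kappa$ near $\kappa_0$.

A partition of unity on $\mathbb R^2/\Gamma^*$ combines these inverses into smooth compactly supported matrix functions $c_x$ such that
$$\sum_{x\in\mathcal X}c_x(\xi+\gamma)\,v\,e(\xi\cdot x)=\delta_{\gamma,0}\,v,\qquad \xi\in B,\quad v\in\mathbb C\xi,\quad\gamma\in\Gamma^*.$$
For $x\in\mathcal X$ and $g\in\Gamma$ define
$$a(z,x+g):=\operatorname{area}(\mathbb R^2/\Gamma)\int c_x(\xi)\,e(\xi\cdot(z-g))\,d\xi.$$
Poisson summation in $g$ gives the asserted formula for $p(z)=e(\xi\cdot z)$ with $\xi\in B$, hence for all $p\in\mathcal S$. Taking real parts of the matrices preserves the formula. ∎

**Proposition 5.** *There are $\lambda_0,C>0$ with the following property. Let $\Psi$ be an area preserving homeomorphism of $\mathbb R^2$ with $\operatorname{Lip}(\Psi-\mathrm{id})\le\lambda\le\lambda_0$. Then the points of $X:=\Psi^{-1}(X_0)$ can be moved by at most $C\lambda$ to form a stealthy set $X(\Psi)$ of density $R$. The construction is measurable in $\Psi$, and*
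$$X(\Psi(\cdot+v)+g)=X(\Psi)-v,\qquad v\in\mathbb R^2,\quad g\in\Gamma. \tag{10}$$

Proof. Assume $\lambda_0\le1/2$, so that $\Phi:=\Psi^{-1}$ satisfies $\operatorname{Lip}(\Phi-\mathrm{id})\le2\lambda$. For a bounded vector field $F$ write $\langle F,p\rangle:=\int F\cdot\nabla p$. Fix a real Schwartz function $k$ with $\widehat k=1$ on $B$, so that $\nabla p(z)=\int k(z-t)\nabla p(t)\,dt$ for $p\in\mathcal S$. All norms below are sup norms. The estimates follow from the rapid decay of the kernels and the uniform discreteness of $X$.

*The initial error.* Let $\mu:=\sum_{x\in X_0}\delta_x-R\,dz$. Its spectrum is a discrete set disjoint from $B$, hence disjoint from $(1+\epsilon)B$ for some $\epsilon>0$. Fix a real Schwartz function $w$ with integral $1$ and spectrum in $\epsilon B$. For each $z'$, the measure $\mu$ annihilates the function $z\mapsto w(z-z')\,p(\Phi z'+z-z')$. Since $\Phi$ preserves area,
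$$\sum_Xp-R\int p=\iint w(z-z')\,\big[p(\Phi z)-p(\Phi z-\Delta)\big]\,d\mu(z)\,dz',$$
where $\Delta:=\Phi z-\Phi z'-(z-z')$ satisfies $|\Delta|\le2\lambda|z-z'|$. The right side is $\langle F_0,p\rangle$ with
$$F_0(t):=\iint\!\int_0^1 w(z-z')\,\Delta\,k(\Phi z-r\Delta-t)\,dr\,d\mu(z)\,dz',\qquad\|F_0\|\le C\lambda.$$

*An approximate inverse.* For $x\in X$ define
$$(AF)_x:=\int a(\Psi z,\Psi x)^TF(z)\,dz.$$
Then $\|A\|\le C$. Lemma 9, applied to a translate of $p$, gives
$$\nabla p(z)=\sum_{x\in X}a(\Psi z,\Psi x)\,\nabla p(z+\Psi x-\Psi z).$$
Hence $\sum_x(AF)_x\cdot\nabla p(x)=\langle F-TF,p\rangle$, where
$$TF(t):=\int\sum_{x\in X}a(\Psi z,\Psi x)^TF(z)\,\big[k(z+\Psi x-\Psi z-t)-k(x-t)\big]\,dz.$$
The two arguments of $k$ differ by at most $\lambda|x-z|$, so $\|T\|\le C\lambda$.

*The nonlinear term.* For displacements with $\|u\|\le1$,
$$\sum_{x\in X}\big[p(x+u_x)-p(x)-u_x\cdot\nabla p(x)\big]=\langle Q(u),p\rangle,$$
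where
$$Q(u)(t):=\sum_{x\in X}u_x\int_0^1\big[k(x+ru_x-t)-k(x-t)\big]\,dr.$$
We have $Q(0)=0$ and $\|Q(u)-Q(u')\|\le C(\|u\|+\|u'\|)\|u-u'\|$.

With $u=AF$, the error of the displaced set in (1) is $\langle F_0+F-TF+Q(AF),p\rangle$. For small $\lambda_0$, the map $F\mapsto-F_0+TF-Q(AF)$ is a contraction of a ball of radius $O(\lambda)$. Its fixed point defines $X(\Psi)$. Every iterate starting from $F=0$ is measurable in $\Psi$ and respects the symmetries in (10), so the limit has these properties too. ∎

### 6.2 Random Twists

Let $\delta_k:=2^{-k}\delta$ and $L_k:=k/\delta_k$ for $k\ge1$, with $\delta>0$ small. Let $\Pi_k$ be independent Matérn hard core processes: take a Poisson process of intensity $L_k^{-2}$, and keep the points that have no other point within distance $2L_k$. Each $\Pi_k$ is stationary and has finite range of dependence. The discs of radius $L_k$ about its points are disjoint, and they cover the origin with probability $p_0:=\pi e^{-4\pi}$.

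In each such disc, let $\tau_k$ rotate the concentric circle of radius $rL_k$ through the angle $\delta_k(1-r^2)$. Outside the discs let $\tau_k$ be the identity. Then $\tau_k$ preserves area, $\operatorname{Lip}(\tau_k-\mathrm{id})\le3\delta_k$, and $|\tau_k-\mathrm{id}|\le k$.

Given that the origin is covered, $\tau_k(0)$ has a rotation invariant law and $|\tau_k(0)|\to\infty$ in probability. The Fourier transform of the uniform measure on a circle tends to zero at infinity. Hence for every $\gamma\ne0$,
$$|\mathbb E\,e(\gamma\cdot\tau_k(0))|\le1-p_0/2\qquad\text{for all large }k. \tag{11}$$

Define $\sigma_k:=\tau_k-\tau_k(0)$, $\Psi_0:=\mathrm{id}$ and $\Psi_k:=\sigma_k\circ\Psi_{k-1}$. These maps converge locally uniformly to an area preserving homeomorphism $\Psi$ with
$$\operatorname{Lip}(\Psi-\mathrm{id})\le\prod_k(1+3\delta_k)-1\le\lambda_0,$$
provided $\delta$ is small.

Let $\vartheta$ be an independent uniform point of $\mathbb R^2/\Gamma$. For $v\in\mathbb R^2$ define
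$$S_v\big((\Pi_k)_k,\ \vartheta\big):=\big((\Pi_k-\Psi_{k-1}(v))_k,\ \vartheta+\Psi(v)\big).$$
By induction, $S_v$ replaces $\Psi_k$ by $\Psi_k(\cdot+v)-\Psi_k(v)$, so $S$ is an action of $\mathbb R^2$. It preserves the product measure, because each coordinate is translated by a function of the earlier ones.

### 6.3 Proof of Theorem 2

By Proposition 5, the process $X(\Psi+\vartheta)$ is stealthy, uniformly discrete and relatively dense. By (10) it is a factor of the action $S$, hence stationary. It remains to prove that $S$ is mixing.

It suffices to test functions $f\,e(\gamma\cdot\vartheta)$ and $g\,e(\gamma'\cdot\vartheta)$, where $\gamma,\gamma'\in\Gamma^*$, $|f|,|g|\le1$, and $f,g$ depend only on the restrictions of $\Pi_1,\ldots,\Pi_l$ to a bounded set. If $\gamma\ne\gamma'$, the correlation and the product of the means are both zero. If $\gamma=\gamma'$, the correlation is
$$C(v):=\mathbb E\big[(f\circ S_v)\ \bar g\ e(\gamma\cdot\Psi(v))\big].$$

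Fix $K>l$ and a disc $W$ about the origin that contains the bounded set and has radius greater than $L_K$. Put $v_k:=\Psi_k(v)$, so that $|v_k|\ge|v|/2$. For large $|v|$ and $k\le K$, condition on $\Pi_1,\ldots,\Pi_{k-1}$. By finite range, the pair
$$\big(\Pi_k\cap W,\ (\Pi_k-v_{k-1})\cap W\big)$$
then has the law of two independent copies of $\Pi_k\cap W$. This law does not depend on the conditioning, so the $K$ pairs are independent. For $\gamma=0$ we conclude that $C(v)=\mathbb Ef\ \mathbb E\bar g$ for large $|v|$.

Now let $\gamma\ne0$. The increment
$$v_k-v_{k-1}=(\tau_k(v_{k-1})-v_{k-1})-\tau_k(0)$$
is a function of the $k$-th pair, and it is the difference of two independent copies of $\tau_k(0)$. In particular $|v_K-v|=O(K^2)$.

Write $\Psi=\Psi^{>K}\circ\Psi_K$. The map $\Psi^{>K}$ is independent of $\Pi_1,\ldots,\Pi_K$, and $\operatorname{Lip}(\Psi^{>K}-\mathrm{id})=O(2^{-K})$. Therefore
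$$\Psi(v)=\Psi^{>K}(v)+\sum_{k=1}^K(v_k-v_{k-1})+O(K^22^{-K}).$$
Independence gives
$$\limsup_{|v|\to\infty}|C(v)|\le\prod_{k=l+1}^K|\mathbb E\,e(\gamma\cdot\tau_k(0))|^2+O(K^22^{-K}).$$
By (11) the right side tends to zero as $K\to\infty$. ∎

## 7. Conclusions and Research Questions

Let $\chi^*$ be the supremum of the parameters of regular sets in $\mathbb R^2$. Proposition 1 and Theorem 1 give
$$5\pi/32\le\chi^*\le1/2,$$
and Section 6 produces mixing stealthy processes for every $\chi<\chi^*$.

**Question 1.** Is $\chi^*=1/2$?

The number $8/5$ enters only through Lemma 5, which we did not optimize. Moreover, Proposition 2 uses only the two extreme frequencies $a$ and $b$.

Our processes keep a preferred direction, inherited from the rows.

**Question 2.** Can they be made isotropic, with an absolutely continuous structure factor, in the same range of $\chi$?

On the sphere, $\chi=5\pi/32$ corresponds to about $0.5093\,t^2$ points. Our construction does not transfer directly, because the sphere carries no continuous field of row directions.

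**Question 3.** Do spherical $t$-designs with at most $0.51\,t^2$ points exist on $\mathbb S^2$ for all large $t$?
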